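\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{{\rm gl}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{An elementary estimate of the GL-l.u.st.\ constant of the
finite dimensional Kalton-Peck spaces
\footnotetext{2020 Mathematics Subject Classification 46B07, 46B20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gordon, Junge, Meyer and Reisner that the
GL-l.u.st.\ constant of the Kalton-Peck space $Z_2^n$ grows like $\log n$, while its
GL constant stays bounded. The lower estimate comes from the scalar Khintchine
inequality and from evaluating a product of two affine functions at three points.
\end{abstract}

\section{Introduction}

Gordon and Lewis \cite{GL} showed that local unconditional structure (GL-l.u.st.)
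forces every absolutely summing operator on a Banach space to factor through $L_1$.
Johnson, Lindenstrauss and Schechtman \cite{JLS} found that the converse fails for the
space $Z_2$ of Kalton and Peck \cite{KP}. The exact order of this failure on the
$2n$-dimensional sections $Z_2^n$ was determined by Gordon, Junge, Meyer and Reisner
\cite{GJMR}. The purpose of this note is to prove their theorem directly from the
definitions.

We need these definitions only for a finite dimensional real normed space $E$. The
{\it unconditional constant} of a basis $(u_i)$ is the least $C$ such that
$\|\sum\pm\xi_iu_i\|\le C\|\sum\xi_iu_i\|$ for all coefficients and all signs. The
{\it GL-l.u.st.\ constant} of $E$ is
\[\chi_u(E)=\inf C\|A\|\|B\|,\]
the infimum running over all Banach spaces $U$ having a basis $(u_i)$ with
unconditional constant $C<\infty$, and all operators $A:E\to U$, $B:U\to E$ with
$BA=I_E$. Given such a factorization, put $K=C\|A\|\|B\|$, $z_i=Bu_i$ and
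$\varphi_i=u_i^*\circ A$, where the $u_i^*$ are the coordinate functionals. Then, for
$x\in E$ and $\psi\in E'$,
\begin{equation}\label{eq-exp}
x=\sum_i\varphi_i(x)z_i\qquad\mbox{and}\qquad
\sum_i|\varphi_i(x)\psi(z_i)|\le K\|x\|\|\psi\|,
\end{equation}
because the last sum equals $\psi(B\sum_i\pm u_i^*(Ax)u_i)$ for suitable signs.

The {\it GL constant} $\gl(E)$ is the least $c$ such that $\gamma_1(T)\le c\,\Pi_1(T)$
for every operator $T$ from $E$ to a Banach space $Y$. Here $\gamma_1(T)$ is the
infimum of the products of the norms in factorizations $E\to L_1(\mu)\to Y''$ of $T$,
and $\Pi_1(T)$ is the least $M$ such that
$\sum\|Tx_j\|\le M\max_\pm\|\sum\pm x_j\|$ for all finite families $(x_j)$ in $E$.

The main point of \cite{GJMR} is the lower estimate of $\chi_u(Z_2^n)$. Its proof there
refines the method of \cite{JLS}. Finite cotype is used to obtain a factorization
which respects the two-dimensional blocks of $Z_2^n$. A block diagonal operator is then
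built by a case analysis, and its entries are estimated on successively smaller sets of
blocks. A short construction of such operators, also based on cotype, was given by
Komorowski and Tomczak-Jaegermann \cite{KT}. Casazza and Kalton \cite[Lemma 3.2]{CK}
obtain a factorization respecting the blocks without cotype, at the price of squaring
the constant.

Here we work with an arbitrary factorization, and we neither construct an operator nor
select blocks. We insert explicit vectors into (\ref{eq-exp}) and add up the three
resulting inequalities by means of Lemma~\ref{lem-three}. This last step is what makes
the proof short.

Several ingredients come from the papers just mentioned. Expansions such as
(\ref{eq-exp}) go back to Gordon and Lewis. The alternating form which identifies $Z_2$
with its dual, the existence of an equivalent norm and the logarithmic upper estimate
are from \cite{KP}, and the bound on the GL constant is from \cite{JLS}; we include
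proofs of all that we use. Our test vectors, with supports of sizes about $1$,
$\sqrt n$ and $n$, are up to signs those of \cite{GJMR}. Khintchine's inequality is
applied in a space and in its dual, and combined with the Cauchy-Schwarz inequality, in
\cite[Lemma 3.2]{CK}. The idea of playing rank one against the dimension two of the
blocks, which lies behind Lemma~\ref{lem-three}, is due to \cite{JLS}; compare also the
trace estimate in \cite[Lemma 3.6]{CK}.

Only two textbook facts are quoted (see \cite{LT}). The first is that a normed space of
dimension $d$ is $d$-isomorphic to $\ell_1^d$, by Auerbach's lemma. The second is
Khintchine's inequality for independent uniform signs $\eps_j$, with the constant given
by the usual fourth moment proof:
\begin{equation}\label{eq-kh}
\Big(\sum_j\xi_j^2\Big)^{1/2}\le\sqrt3\;\E_\eps\Big|\sum_j\eps_j\xi_j\Big|.
\end{equation}

\section{The l.u.st.\ constant of $Z_2^n$}

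For $a,b\in\R^n$ write $(a,b)=\sum_{j=1}^n(a_je_j+b_jf_j)\in\R^{2n}$. The Kalton-Peck
quasi-norm is
\[q(a,b)=\|b\|_2+\|a-F(b)\|_2,\qquad F(b)_j=b_j\log\frac{|b_j|}{\|b\|_2},\]
where $F(b)_j=0$ if $b_j=0$. The space $Z_2^n$ is $\R^{2n}$ with a norm equivalent to
$q$ uniformly in $n$. The choice of this norm affects $\gl$ and $\chi_u$ only by
bounded factors. We take
\[\|x\|=\sup\{|\omega(x,y)|;\ q(y)\le1\},\quad\mbox{where}\quad
\omega\big((a,b),(c,d)\big)=\langle a,d\rangle-\langle b,c\rangle;\]
the equivalence is checked in Lemma~\ref{lem-norm}. Changes of sign of the blocks
$E_j={\rm span}\{e_j,f_j\}$ preserve both $q$ and $\omega$, so they are isometries of
$Z_2^n$.

The following is \cite[Theorem 1]{GJMR}, with explicit constants.

\begin{theo}\label{th-main}
For every $n\ge1$ we have $\gl(Z_2^n)\le2$ and
\[\frac1{27}\log n\le\chi_u(Z_2^n)\le9+3\log n.\]
\end{theo}

\begin{lem}\label{lem-norm}
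For every $x\in\R^{2n}$ we have $\|x\|\le q(x)\le3\|x\|$.
\end{lem}
\begin{proof}
Let $\Delta(b,d)=\langle F(b),d\rangle-\langle b,F(d)\rangle$. Since $\log u\le u/2$,
we have $st|\log(s/t)|\le(s^2+t^2)/2$ for $s,t>0$. So if $\|b\|_2=\|d\|_2=1$, then
\[|\Delta(b,d)|=\Big|\sum_{b_jd_j\ne0}b_jd_j\log\frac{|b_j|}{|d_j|}\Big|\le1,\]
and $|\Delta(b,d)|\le\|b\|_2\|d\|_2$ in general, by homogeneity. For $x=(a,b)$ and
$y=(c,d)$,
\[\omega(x,y)=\langle a-F(b),d\rangle-\langle b,c-F(d)\rangle+\Delta(b,d).\]
Hence $|\omega(x,y)|\le q(x)q(y)$, which gives $\|x\|\le q(x)$. Conversely, the vectors
$y=(c,0)$ with $\|c\|_2=1$ show that $\|b\|_2\le\|x\|$, and the vectors $y=(F(d),d)$
with $\|d\|_2=1$ show that $\|a-F(b)\|_2\le\|x\|+\|b\|_2\le2\|x\|$.
\end{proof}

\begin{lem}\label{lem-three}
If $g,h:\R\to\R$ are affine and $L\in\R$, then
\[|g(0)h(L)-g(L)h(0)|\le|g(0)h(0)|+4|g(L/2)h(L/2)|+|g(L)h(L)|.\]
\end{lem}
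\begin{proof}
Put $\alpha=g(0)h(0)$, $\gamma=g(L)h(L)$ and
\[\beta=4g(L/2)h(L/2)=\big(g(0)+g(L)\big)\big(h(0)+h(L)\big).\]
The numbers $g(0)h(L)$ and $g(L)h(0)$ have sum $\beta-\alpha-\gamma$ and product
$\alpha\gamma$. The square of their difference is therefore
\[(\beta-\alpha-\gamma)^2-4\alpha\gamma
=\alpha^2+\beta^2+\gamma^2-2(\alpha\beta+\beta\gamma+\gamma\alpha),\]
and this is at most $(|\alpha|+|\beta|+|\gamma|)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
{\bf a.} {\it The lower estimate.} Since $\chi_u\ge1$, we may assume that $n\ge4$. Let
$m=\lfloor\sqrt n\rfloor$ and $L=\log m$. Take any $\varphi_i$, $z_i$ and $K$ satisfying
(\ref{eq-exp}) for $E=Z_2^n$, and define affine functions of $t\in\R$ by
\[g_{ij}(t)=\varphi_i(f_j-te_j),\qquad h_{ij}(t)=\omega(z_i,f_j-te_j).\]
By (\ref{eq-exp}) we have, with absolute convergence,
\begin{equation}\label{eq-id}
\sum_ig_{ij}(s)h_{ij}(t)=\omega(f_j-se_j,f_j-te_j)=t-s.
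\end{equation}

Let $S\subset\{1,\dots,n\}$ have $k\ge1$ elements and let $t=\log\sqrt k$. For every
choice of signs $\eps$, the vector
\[x_\eps=\sum_{j\in S}\eps_j(f_j-te_j)\]
has the form $(F(b),b)$ with $\|b\|_2=\sqrt k$, so $q(x_\eps)=\sqrt k$. Thus the vector
$x_\eps$ and the functional $\omega(\cdot,x_\eps)$ both have norm at most $\sqrt k$. The
Cauchy-Schwarz inequality in $j$, followed by (\ref{eq-kh}) and then by (\ref{eq-exp}),
gives
\[\sum_i\sum_{j\in S}|g_{ij}(t)h_{ij}(t)|
\le3\,\E_\eps\E_\delta\sum_i|\varphi_i(x_\eps)\,\omega(z_i,x_\delta)|\le3Kk.\]
For each of $k=1,m,m^2$, partition $\{1,\dots,m^2\}$ into sets of size $k$ and add these
inequalities. We obtain
\begin{equation}\label{eq-key}
\sum_i\sum_{j=1}^{m^2}|g_{ij}(t)h_{ij}(t)|\le3Km^2\qquad\mbox{for }t=0,\ L/2,\ L.
\end{equation}
Now (\ref{eq-id}), Lemma~\ref{lem-three} and (\ref{eq-key}) yield
\begin{equation}\label{eq-end}
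2Lm^2=\sum_i\sum_{j=1}^{m^2}\big(g_{ij}(0)h_{ij}(L)-g_{ij}(L)h_{ij}(0)\big)\le18Km^2.
\end{equation}
Hence $K\ge\frac19\log m\ge\frac1{27}\log n$, because $n\le m^2+2m\le m^3$.

\medskip\noindent
{\bf b.} {\it The upper estimate.} If $\|b\|_2=1$ and $b_j\ne0$, then
\[|F(b)_j|=|b_j|\log\sqrt n+|b_j|\log\frac1{\sqrt n\,|b_j|}
\le|b_j|\log\sqrt n+\frac1{\sqrt n}.\]
So $\|F(b)\|_2\le\lambda\|b\|_2$ for all $b$, where $\lambda=1+\log\sqrt n$. The norm
$N(a,b)=\|a\|_2+(1+\lambda)\|b\|_2$ therefore satisfies $q\le N\le(1+2\lambda)q$. The
basis $(e_j,f_j)_{j\le n}$ has unconditional constant $1$ for $N$, and
Lemma~\ref{lem-norm} gives $\chi_u(Z_2^n)\le3(1+2\lambda)=9+3\log n$.

\medskip\noindent
{\bf c.} {\it The GL constant.} Given $T:Z_2^n\to Y$, let $W$ be the $\ell_1$-sum of the
subspaces $T(E_j)$ of $Y$. If $x=\sum_jx_j$ with $x_j\in E_j$, then
\[\sum_j\|Tx_j\|\le\Pi_1(T)\max_\pm\Big\|\sum_j\pm x_j\Big\|=\Pi_1(T)\|x\|.\]
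Thus $T$ is the map $x\mapsto(Tx_j)_j\in W$, of norm at most $\Pi_1(T)$, followed by the
summation map $W\to Y$, of norm at most $1$. Since $\dim T(E_j)\le2$ for all $j$, the
space $W$ is $2$-isomorphic to $\ell_1^{\dim W}$. Hence $\gamma_1(T)\le2\Pi_1(T)$.
\end{proof}

\medskip\noindent
{\bf Remark.} It is asked in \cite{GJMR} whether $\chi_u/\gl$ can grow like a power of
the dimension. The argument above shows that it can, on an example in the spirit of
those of \cite{KT}. Let $n=m^2$, and let $X$ be $\R^{2n}$ with the norm
\[\|(a,b)\|_X=\max_{r=0,1,2}\ \max_{|J|=m^r}\ m^{-r/2}\sum_{j\in J}|a_j+rb_j|.\]
Changes of sign of the blocks are isometries, so $\gl(X)\le2$ as in {\bf c}. Define
$x_\eps$ as in {\bf a}, but now with $t\in\{0,1,2\}$ and $|S|=m^t$. Then
\[\|x_\eps\|_X=\max_r|r-t|\,m^{\min(r,t)-r/2}\le2m^{(t-1)/2},\qquad
\|\omega(\cdot,x_\eps)\|_{X'}\le m^{t/2}.\]
The product of these bounds is $2|S|/\sqrt m$. So (\ref{eq-key}) and (\ref{eq-end}) hold
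for $X$ with $L=2$ and with $2K/\sqrt m$ in place of $K$, whence
$\chi_u(X)\ge n^{1/4}/9$. In particular, the logarithmic bound for unconditional sums of
two-dimensional spaces in Kalton's conjecture, as quoted in \cite{GJMR}, cannot hold
without further hypotheses.

\end{document}
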